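# The Gabriel quiver of the layer category of a word

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a reduced word of type ADE, Canesin determined the Gabriel quiver of the associated category of spherical objects up to "superfluous" arrows. We compute the whole Gabriel quiver, for arbitrary words in all symmetrizable Kac–Moody types. The category is graded, and Oh and Suh's combinatorial Auslander–Reiten quiver is exactly the weight-one part of its Gabriel quiver. For the longest element, superfluous arrows are absent only for adapted words. We also determine which objects of Canesin's c-derived categories have a Serre dual.

## 1. Introduction

### 1.1. Setting

Fix a field $K$, a finite set $\Delta$, and the following data:

- finite field extensions $F_i/K$ for $i\in\Delta$;
- finite-dimensional $K$-central $F_i$–$F_j$-bimodules $V_{ij}$ for $i\ne j$;
- elements $\rho_{ij}=\sum_s x_s\otimes y_s\in V_{ij}\otimes_{F_j}V_{ji}$ commuting with $F_i$, where $(x_s)$ and $(y_s)$ are $F_j$-bases.

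Write $i\sim j$ if $V_{ij}\neq0$. The numbers $c_{ii}=2$ and $c_{ij}=-\dim_{F_i}V_{ij}$ form a symmetrizable generalized Cartan matrix. Its Weyl group $W$ acts by $s_i\alpha_j=\alpha_j-c_{ij}\alpha_i$.

The double of a loop-free quiver, with its preprojective relations, gives such data with $F_i=K$. Every symmetrizable matrix occurs. Indeed, given a symmetrizer $(d_i)$, take $K$ finite and $[F_i:K]=d_i$. For $c_{ij}<0$, let $V_{ij}=V_{ji}$ be the extension of degree $-d_ic_{ij}$, and use dual bases for its trace form over $F_j$.

Let $\Pi$ be the tensor algebra over $\prod F_i$ of $\bigoplus V_{ij}\oplus\bigoplus F_it_i$. It is a dg algebra with $V_{ij}$ in degree $0$, $t_i$ in degree $-1$, and $dt_i=\sum_j\rho_{ij}$. It has a second grading, the *weight*, in which $V_{ij}$ has weight $1$ and $t_i$ has weight $2$. The algebra $\Lambda=H^0\Pi$ is the preprojective algebra. Modules are left modules, and $\otimes$ means $\otimes_\Pi$.

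Let $e_i$ and $S_i=F_i$ be the idempotent and the simple module at $i$. Put
$$J_i=\ker(\Pi\to S_i),\qquad I_i=\ker(\Lambda\to S_i),\qquad \Phi_i=J_i\otimes-.$$
For quivers, $\Phi_i$ is the inverse of the spherical twist $T_i$ along $S_i$ [MY, Theorem 1.1].

Let $\mathbf i=(i_1,\dots,i_t)$ be any word in $\Delta$. Its *layers* and its *layer category* are
$$X_a=\Phi_{i_1}\cdots\Phi_{i_{a-1}}S_{i_a},\qquad \mathcal C(\mathbf i)=\operatorname{add}\{X_1,\dots,X_t\}\subset\operatorname{per}\Pi .$$
The (valued) Gabriel quiver is given by the bimodules $\operatorname{Irr}(a,b)=(\operatorname{rad}/\operatorname{rad}^2)(X_a,X_b)$. An arrow is *superfluous* if it is parallel to a path of length at least two.

The *combinatorial Auslander–Reiten quiver* $\Upsilon$ has vertices $1,\dots,t$. It has an arrow $a\to b$ when $a<b$, $i_a\sim i_b$, and neither letter occurs strictly between $a$ and $b$. The word is *adapted* if any two adjacent letters alternate in it, that is, if it is a source sequence for an orientation of $\Delta$.

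For an interval $E$ of positions, $J_E$, $I_E$ and $s_E$ denote the products of the $J_{i_c}$, $I_{i_c}$ and $s_{i_c}$ over $c\in E$, in increasing order.

### 1.2. Previous results

Bédard [B] identified $\Upsilon$ with the Auslander–Reiten quiver of a Dynkin quiver when $\mathbf i$ is an adapted reduced word for the longest element $w_0$. Oh and Suh [OS] studied $\Upsilon$ for all reduced words of finite type. The best results I know on the questions treated here are Canesin's.

- For a reduced word of type ADE, deleting the superfluous arrows from the Gabriel quiver gives $\Upsilon$ [C, Theorem 5.5]. The superfluous arrows are not determined.
- For the word of a Q-datum $(\Delta,\sigma,\xi)$, an indecomposable object of the c-derived category has a Serre dual if the $\sigma$-orbit of its residue has $r=\operatorname{ord}\sigma$ elements [C, Theorem 8.10].

Our words are the reverses of Canesin's. The functor $\Sigma^{-1}T_{j_t}^{-1}\cdots T_{j_1}^{-1}$ sends his objects $T_{j_1}\cdots T_{j_{k-1}}S_{j_k}$ to the layers of $(j_t,\dots,j_1)$. Completing $\Pi$, as he does, does not change the thick subcategory generated by the $S_i$.

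The ideals $I_E$ come from [IR, BIRS] and the layers from [AIRT]. Describing morphisms by multiplication follows the treatment of cluster-tilting objects in [BIRS]. For quivers, Lemmas 2 and 3 below are known [MY, BIRS, AIRT]; see [DST] for reflection functors for species. Casals and Christ [CC, §5.1] study these spherical objects for non-reduced words and bound their extension groups. The vanishing in Theorem A(1) is a statement of that kind.

### 1.3. New results

**Theorem A.** *For any word in any symmetrizable type, the weight makes $\mathcal C(\mathbf i)$ a graded category with the following properties.*

1. *$\operatorname{End}X_a=F_{i_a}$. For $a<b$, $\operatorname{Hom}(X_b,X_a)=0$ and $\operatorname{Hom}(X_a,X_b)$ has only positive weights.*
2. *The weight-one part of $\operatorname{Irr}(a,b)$ is $V_{i_ai_b}$ if $a\to b$ is an arrow of $\Upsilon$, and is zero otherwise.*
3. *Suppose that the graph $\Delta$ is a tree and that a neighbour of $i$ occurs between any two occurrences of any letter $i$. Then the superfluous arrows are exactly those of weight at least two.*

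Part (3) applies to all reduced words of finite type. Thus Theorem A contains [C, Theorem 5.5] and extends it to types B, C, F and G, to infinite types, and to non-reduced words. The next theorem supplies the arrows that [C] leaves undetermined.

**Theorem B.** *Let $\mathbf i$ be reduced, in any symmetrizable type. For $a<b$ put $N_{ab}=I_{[a,b)}\cap I_{(a,b]}$. Then*
$$\operatorname{Hom}(X_a,X_b)=N_{ab}/I_{[a,b]},$$
*and composition is multiplication in $\Lambda$. Hence*
$$\operatorname{Irr}(a,b)=N_{ab}\Big/\Big(I_{[a,b]}+\sum_{a<c<b}N_{ac}N_{cb}\Big).$$

Proposition 4 gives the corresponding description for non-reduced words. In general these formulas are finite linear-algebra computations. In §4 we turn them into purely combinatorial rules for all arrows in type A, and for all arrows of weight two in simply laced types.

**Theorem C** (converse to Bédard's theorem). *Let $\mathbf i$ be a reduced word for $w_0$, in any finite type. The Gabriel quiver has no superfluous arrows if and only if $\mathbf i$ is adapted.*

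Now let $\Delta\neq A_1$ be of type ADE, with $F_i=K$ algebraically closed, and let $(i_1,\dots,i_N)$ be a reduced word for $w_0$. Extend it by $i_{k+N}=i_k^*$, where $w_0\alpha_i=-\alpha_{i^*}$. Canesin's c-derived category $\mathcal D$ has indecomposables $X_k$ ($k\in\mathbb Z$), with $X_{k+N}=\Sigma X_k$. A *Serre dual* of $X$ is an object $Y$ with $\operatorname{Hom}_{\mathcal D}(X,-)\cong D\operatorname{Hom}_{\mathcal D}(-,Y)$, where $D$ is $K$-duality.

Let $a^-$ be the last position before $a$ with letter $i_a$, and put $W^{(i)}=\langle s_k:k\ne i\rangle$. Consider the condition

> $(\mathrm B_a)$: for every $b$ with $a<b<a+N$, some element of $W^{(i_a)}s_{(a,b]}$ is $\le s_{[a,b)}$ in the Bruhat order.

**Theorem D.** *The object $X_a$ has a Serre dual if and only if $(\mathrm B_a)$ and $(\mathrm B_{a^-})$ hold. The dual is then $\Sigma X_{a^-}$. Moreover:*

1. *$\mathcal D$ has a Serre functor if and only if it admits a triangulated structure, if and only if $\mathbf i$ is adapted.*
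2. *For a Q-datum, $X_a$ has a Serre dual if and only if the $\sigma$-orbit of $i_a$ has $r$ elements.*

## 2. The ideals

A *walk* is a nonempty sequence $\omega=(v_0,\dots,v_m)$ in $\Delta$ whose consecutive terms are equal or adjacent. Put $U_{ij}=V_{ij}$ for $i\neq j$, and $U_{ii}=F_it_i$. Then $\Pi=\bigoplus_\omega\Pi_\omega$, where $\Pi_\omega=U_{v_0v_1}\cdots U_{v_{m-1}v_m}$ and $\Pi_{(v)}=F_v$. "Subword" means subsequence, not necessarily consecutive.

**Lemma 1.** *The product $J_{j_1}\cdots J_{j_m}$ is the sum of the $\Pi_\omega$ for which $\omega$ is not a subword of $(j_1,\dots,j_m)$. It equals $J_{j_1}\otimes\cdots\otimes J_{j_m}$, and it is finitely generated and semifree on each side.*

*Proof.* For an ideal $G$, we have $e_kJ_iG=e_kG$ if $k\ne i$, and $e_iJ_iG=\bigoplus_kU_{ik}G$. The first claim follows by induction on $m$.

Write $dt_i=\sum_sx_sy_s$, with $x_s\in V_{i,j(s)}$ and $y_s\in V_{j(s),i}$. As a graded left module,
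$$J_i=\Pi(1-e_i)\oplus\bigoplus_s\Pi y_s\oplus\Pi t_i ,$$
and there is a similar decomposition on the right. So $J_i$ is finitely generated and semifree on each side. In particular it is flat, so $J_i\otimes G=J_iG$ for every ideal $G$. The remaining claims follow by induction. ∎

Put $G_a=J_{[1,a]}$, and for $a\le b$ put
$$L_{a,b}=J_{[a,b)}/J_{[a,b]}=J_{[a,b)}\otimes S_{i_b}.$$
This is the sum of the $\Pi_\omega$ over the walks that are subwords of $[a,b]$ but not of $[a,b)$. In particular $\Phi_iS_i=F_it_i\cong\Sigma S_i$. Hence
$$X_a\cong\Sigma^{-1}G_a\otimes S_{i_a},\qquad X_b=G_a\otimes L_{a+1,b}\quad(a<b).\tag{1}$$
If $i,j$ are distinct and not adjacent, then $J_iJ_j=J_jJ_i$ and $\Phi_iS_j=S_j$. So commutation moves only permute the layers.

**Lemma 2.** *The functor $\Phi_i$ is an autoequivalence of $\operatorname{per}\Pi$. The group $\operatorname{Ext}^n(S_i,S_j)$ is $F_i$ if $i=j$ and $n\in\{0,2\}$, is nonzero if $i\sim j$ and $n=1$, and vanishes otherwise.*

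*Proof.* Write $S=S_i$ and $J=J_i$. The cone of $Je_i\to\Pi e_i$ resolves $S$. Thus $\operatorname{RHom}(S,M)$ is
$$e_iM\ \oplus\ \Sigma^{-1}\bigoplus_se_{j(s)}M\ \oplus\ \Sigma^{-2}e_iM .$$
Besides $d_M$, the components of its differential are, up to sign, $m\mapsto(y_sm)$, $m\mapsto t_im$ and $(m_s)\mapsto\sum x_sm_s$. Taking $M=S_j$ gives the Ext groups.

For $M=\Pi$, the last two components map the first two summands bijectively onto $e_iJ$. So $\operatorname{Ext}^n(S,\Pi)=0$ for $n\neq2$, and $\operatorname{Ext}^2(S,\Pi)\to\operatorname{Ext}^2(S,S)$ is bijective. Therefore $\operatorname{Ext}^n(S,J)=0$ for $n\ne1$, and the connecting map $F_i=\operatorname{End}S\to\operatorname{Ext}^1(S,J)$ is bijective.

Now apply $\operatorname{Hom}(-,\Sigma^nJ)$ to $J\to\Pi\to S$. This gives $H^nJ\cong\operatorname{Ext}^n(J,J)$ for $n\neq0$, and an exact sequence
$$0\to H^0J\to\operatorname{End}J\to F_i\to0 .$$
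Right multiplication by $\lambda\in F_i$ is an endomorphism of the sequence $J\to\Pi\to S$, so it maps to $\lambda$. As complexes, $\Pi=J\oplus F_i$. Hence right multiplication $\Pi\to\operatorname{RHom}(J,J)$ is a quasi-isomorphism, and $\Phi_i$ is fully faithful on $\operatorname{per}\Pi$. Its essential image is thick and contains $J$ and $\Sigma S$, so it contains $\Pi$. ∎

**Lemma 3.** *Let $(j_1,\dots,j_m)$ be reduced.*

1. *Its layers are concentrated in degree $0$. The $k$-th has dimension vector $s_{j_1}\cdots s_{j_{k-1}}\alpha_{j_k}$.*
2. *If $(i,j_1,\dots,j_m)$ is reduced, then $S_i$ embeds in none of these layers, and hence not in $\Lambda/I_{j_1}\cdots I_{j_m}$.*

*Proof.* We have $e_k\Phi_iM=e_kM$ for $k\neq i$, and $e_i\Phi_iM$ is the cone of $(y_s):e_iM\to\bigoplus_se_{j(s)}M$. So $\Phi_i$ acts as $s_i$ on the dimension vectors $\sum_{n,k}(-1)^n\dim_{F_k}(e_kH^nM)\,\alpha_k$. Also, if $M$ is a $\Lambda$-module, then $\Phi_iM$ lies in degrees $-1$ and $0$, with $H^{-1}\Phi_iM=\operatorname{Hom}(S_i,M)$.

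Thus (1) and (2) for length $m$ imply (1) for length $m+1$. It remains to deduce (2) from (1).

Let $G=J_{j_1}\cdots J_{j_m}$, and suppose that $S_i$ embeds in the $k$-th layer $M$. By equation (1) and Lemma 2,
$$\operatorname{Hom}(G,M)=\operatorname{Hom}(J_{j_{k+1}}\cdots J_{j_m},\Sigma^{-1}S_{j_k})=0,$$
since the ideals lie in degrees $\le0$. For the same reason $\operatorname{Hom}(G,-)$ is left exact on $\Lambda$-modules. So $\operatorname{Ext}^n(G,S_i)=0$ for $n\le0$.

By part (1), $\Pi/G$ is an iterated extension of simples in degree $0$. Hence $\operatorname{Ext}^n(G,S_i)=\operatorname{Ext}^{n+1}(\Pi/G,S_i)=0$ for $n\ge2$.

Choose $Z$ with $G\otimes Z\cong S_i$. Then $H^nZ=\operatorname{Ext}^n(G,S_i)$ is concentrated in degree $1$. So the dimension vector $s_{j_m}\cdots s_{j_1}\alpha_i$ of $Z$ is negative. This contradicts the reducedness of $(i,j_1,\dots,j_m)$. ∎

## 3. Morphisms

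In the next statement, superscripts denote cohomological degree.

**Proposition 4.** *For any word and any $a<b$, the space $\operatorname{Hom}(X_a,X_b)$ consists of the triples*
$$(p,q,h)\in J^0_{[a,b)}\times J^0_{(a,b]}\times J^{-1}_{(a,b)}\qquad\text{with }dh=p-q,$$
*modulo the triples $(z+du,\ z+dv,\ u-v+dg)$ with $z\in J^0_{[a,b]}$, $u\in J^{-1}_{[a,b)}$, $v\in J^{-1}_{(a,b]}$ and $g\in J^{-2}_{(a,b)}$. The morphism $(p,q,h)$ followed by $(p',q',h')$ is $(pp',\,qq',\,hp'+qh')$.*

*With $i=i_a$, there is a weight-graded exact sequence*
$$H^{-1}(e_iL_{a+1,b})\to\operatorname{Hom}(X_a,X_b)\to H^0(e_iL_{a,b})\xrightarrow{\ \partial_{a,b}\ }H^0(e_iL_{a+1,b}).\tag{2}$$
*The middle map takes the class of $p$, and $\partial_{a,b}$ is induced by inclusion.*

*Proof.* The cone $P_a$ of $G_a\hookrightarrow G_{a-1}$ is a finitely generated, weight-graded, semifree resolution of $X_a$. This defines the grading on $\mathcal C(\mathbf i)$.

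For $k\le l$, right multiplication $J_{(k,l]}\to\operatorname{Hom}^\bullet_\Pi(G_k,G_l)$ is the map induced by the functor $G_k\otimes-$. By Lemma 2 it is a quasi-isomorphism. These maps are compatible with the inclusions of ideals. Using them for $k\in\{a-1,a\}$ and $l\in\{b-1,b\}$, we find that $\operatorname{Hom}^\bullet_\Pi(P_a,P_b)$ is quasi-isomorphic to the total complex of
$$J_{[a,b]}\longrightarrow J_{[a,b)}\oplus J_{(a,b]}\longrightarrow J_{(a,b)},\tag{3}$$
with the middle term in position $0$. Its $H^0$ is the stated space of triples.

Write the differential of $P_a=G_{a-1}\oplus\Sigma G_a$ as $(x,y)\mapsto(dx+y,-dy)$. A triple then acts by
$$(x,y)\mapsto\big(xp+(-1)^{|y|}yh,\ yq\big).$$
Composing two such maps gives the composition formula.

The complex (3) surjects onto the total complex of $L_{a,b}\to L_{a+1,b}$. The kernel is the total complex of $J_{[a,b]}\to J_{[a,b]}\oplus J_{(a,b]}\to J_{(a,b]}$, which is acyclic. Finally, $(1-e_i)L_{a,b}\to(1-e_i)L_{a+1,b}$ is an isomorphism. The cohomology sequence now gives (2). ∎

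### Proof of Theorem A

By Lemma 2, $\operatorname{End}X_a=F_{i_a}$. For $a<b$, equation (1) gives
$$\operatorname{Hom}(X_b,X_a)=\operatorname{Hom}(L_{a+1,b},\Sigma^{-1}S_{i_a})=0,$$
because $L_{a+1,b}$ lies in degrees $\le0$.

No $t_k$ occurs in weights $\le1$. In these weights, (2) therefore identifies $\operatorname{Hom}(X_a,X_b)$ with the sum of the $\Pi_\omega$ over the subwords $\omega$ of $[a,b]$ that are subwords of neither $[a,b)$ nor $(a,b]$. No one-letter walk qualifies. A walk of weight one qualifies exactly when it is $(i_a,i_b)$ and $a\to b$ is an arrow of $\Upsilon$. So the radical has weights $\geq1$ and its square has weights $\ge2$. This proves parts (1) and (2).

Assume the hypotheses of part (3). We first show that if $a<b$ and the letters $i_a,i_b$ are equal or adjacent, then $\Upsilon$ has a path from $a$ to $b$. Use induction on $b-a$. If the letters are equal, split the interval at an intervening neighbour. If they are adjacent and $a\to b$ is not an arrow, split it at an intervening occurrence of one of them.

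If $\operatorname{Hom}(X_a,X_b)\neq0$, then by (2) some walk from $i_a$ to $i_b$ is a subword of $[a,b]$. So $\Upsilon$ has a path from $a$ to $b$. In particular, every path in the Gabriel quiver refines to a path in $\Upsilon$.

Let $a\to b$ be an arrow of $\Upsilon$. Since $\Delta$ is a tree, the only walk from $i_a$ to $i_b$ that is a subword of $[a,b]$ is $(i_a,i_b)$. Hence no longer path joins $a$ to $b$, and by (2) the space $\operatorname{Hom}(X_a,X_b)$ is concentrated in weight one. Thus arrows of weight one are not superfluous. The ends of an arrow of higher weight are joined in $\Upsilon$ by a path but not by an arrow, so it is superfluous. ∎

### Proof of Theorem B

By Lemma 3, $H^{-1}L_{a+1,b}=0$, and each $\Pi/J_E$ is quasi-isomorphic to $\Lambda/I_E$. So (2) identifies $\operatorname{Hom}(X_a,X_b)$ with
$$\ker\big(I_{[a,b)}/I_{[a,b]}\to I_{(a,b)}/I_{(a,b]}\big)=N_{ab}/I_{[a,b]}.$$
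The identification sends $(p,q,h)$ to the class of $p$, so it is multiplicative by Proposition 4. By Theorem A(1), $\operatorname{rad}^2(X_a,X_b)$ is spanned by the composites through the $X_c$ with $a<c<b$. ∎

## 4. Combinatorial rules

In this section $\mathbf i$ is reduced, $F_k=K$ and $\dim V_{kl}\le1$. Fix $a<b$, and put $i=i_a$ and $j=i_b$. Theorem B says that
$$\operatorname{Hom}(X_a,X_b)=\ker\Big(e_i(\Lambda/I_{[a,b]})e_j\to\Lambda/I_{[a,b)}\oplus\Lambda/I_{(a,b]}\Big).\tag{4}$$
By Lemma 1, $\Lambda/I_E$ is obtained from $\Lambda$ by killing the paths that are not subwords of $E$.

**Corollary 5.** *The number of arrows $a\to b$ of weight two is as follows.*

1. *If $i\ne j$, it is the number of common neighbours $k$ of $i$ and $j$ that occur at least twice in $(a,b)$ and for which $(i,k,j)$ is a subword of neither $[a,b)$ nor $(a,b]$.*
2. *If $i=j$ and $i$ does not occur in $(a,b)$, it is $\max(m-1,0)$, where $m$ is the number of neighbours of $i$ occurring at least twice in $(a,b)$.*
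3. *If $i=j$ and $i$ occurs in $(a,b)$, it is $0$ or $1$. It is $1$ exactly when $i$ occurs there once and no neighbour of $i$ occurs in $(a,b)$ on both sides of that occurrence.*

*Proof.* In weight two, $\operatorname{rad}^2$ is spanned by the composites along paths $a\to c\to b$ of $\Upsilon$.

Let $i\ne j$. There are no relations of weight two from $i$ to $j$. So the weight-two part of (4) has as a basis the paths $(i,k,j)$ that are subwords of $[a,b]$ but of neither shorter interval. Such a path comes from a path in $\Upsilon$ exactly when $k$ occurs once in $(a,b)$.

Let $i=j$, and let $U(E)$ be the set of neighbours of $i$ occurring between two $i$'s in $E$. Using the spanning vectors $\rho_{ik}$, the weight-two part of $e_i(\Lambda/I_E)e_i$ is $K^{U(E)}/K(1,\dots,1)$.

In case (2), both targets in (4) vanish in weight two. The composites are the $\rho_{ik}$ with $k$ occurring once. This gives the count.

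In case (3) there are no composites. The set $U([a,b])$ is the union of the nonempty sets $U([a,b))$ and $U((a,b])$. The kernel consists of the vectors constant on each of them, modulo constants. It has dimension one if they are disjoint, and is zero otherwise. Disjointness is the stated condition. ∎

**Example.** Take the tree with centre $0$ and $m\geq 2$ arms $0\sim k\sim k'$. The reduced word
$$(0,\ 1,1',1,\ 2,2',2,\ \dots,\ m,m',m,\ 0)$$
has $m-1$ superfluous arrows of weight two from its first position to its last. So their multiplicities are unbounded. The braid move $(1,1',1)\mapsto(1',1,1')$ removes one of these arrows, although it changes neither endpoint.

Now let $\Delta=A_n$, so that $W=\mathfrak S_{n+1}$. Put $A(k,l)=s_{[1,k]}\{1,\dots,l\}$, and
$$A_a=A(a-1,i_a),\qquad B_a=A(a,i_a).$$
In the wiring diagram, these are the sets of wires below the chambers to the left and to the right of crossing $a$. The symmetric difference $A_a\triangle B_a$ consists of the two wires through $a$.

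For $a<b$, write $a\lhd b$ if every wire through $a$ or $b$ belongs to $A_a\triangle B_b$. Put $d(a,b)=|A_a\triangle B_b|-2$.

**Corollary 6.** *In type $A_n$, the space $\operatorname{Hom}(X_a,X_b)$ is one-dimensional of weight $d(a,b)$ if $a\lhd b$, and is zero otherwise. There is an arrow $a\to b$, necessarily unique, if and only if $a\lhd b$ and there is no $c$ with*
$$a\lhd c\lhd b\quad\text{and}\quad d(a,c)+d(c,b)=d(a,b).$$

*Proof.* In type A, two paths of the same length with the same endpoints agree in $\Lambda$ up to a nonzero scalar. So if a graded ideal meets $e_i\Lambda e_j$ in codimension $m$, the intersection is spanned by the paths of length at least $|i-j|+2m$. We claim that for $I_{(k,l]}$ this threshold is $|A(k,i)\triangle A(l,j)|$.

This is clear for $l=k$. In passing from $l-1$ to $l$, nothing changes unless $i_l=j$. In that case write $s_{(k,l)}\alpha_j=\varepsilon_x-\varepsilon_y$, where $x<y$. By Lemma 3, the codimension increases by one if $x\le i<y$, and is otherwise unchanged. The set $A(l,j)$ arises from $A(l-1,j)$ by replacing $s_{[1,k]}(x)$ with $s_{[1,k]}(y)$. So the symmetric difference grows by two if $x\le i<y$, and otherwise keeps its size. This proves the claim.

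The threshold for $I_{[a,b]}$ is therefore $d(a,b)+2$. Those for $I_{[a,b)}$ and $I_{(a,b]}$ are $|A_a\triangle A_b|$ and $|B_a\triangle B_b|$. Each is $d(a,b)$ or $d(a,b)+2$, and both equal $d(a,b)$ exactly when $a\lhd b$. Theorem B now gives the Hom spaces. A composite through $c$ is a path of length $d(a,c)+d(c,b)$, so it is nonzero exactly when this length is $d(a,b)$. ∎

## 5. Proof of Theorem C

By Theorem A, we must show that $\mathcal C(\mathbf i)$ is generated in weights $\le 1$ if and only if $\mathbf i$ is adapted.

**Suppose $\mathbf i$ is adapted.** By (2) and Theorem B, a morphism $X_a\to X_b$ is represented by a sum of degree-zero elements of spaces $\Pi_\omega$, where $\omega$ starts at $i_a$ and is a subword of $[a,b]$ but not of $[a,b)$. Let $a=c_0<\dots<c_m=b$ be the leftmost embedding of $\omega$. The letter $i_{c_k}$ does not occur in $(c_{k-1},c_k)$. By alternation, neither does $i_{c_{k-1}}$. So each $c_{k-1}\to c_k$ is an arrow of $\Upsilon$, and $\Pi_\omega$ is spanned by composites of morphisms of weight one.

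**Suppose $\mathbf i$ is not adapted.** There are consecutive occurrences $a<b$ of a letter $i$, and a neighbour $j$ of $i$ that does not occur in $(a,b)$. Consider the letters of $(a,b)$ lying in the component of $\Delta\setminus\{i\}$ that contains $j$. Since $\Delta$ has no cycles, they commute with $i$ and with the remaining letters of $(a,b)$. Move them to the left of $a$. Now no letter of $(a,b)$ is equal or adjacent to $j$.

Put $Z=G_a\otimes S_j\cong G_{b-1}\otimes S_j$. By (1) and Lemma 2,
$$\operatorname{Hom}(X_a,Z)=\operatorname{Ext}^1(S_i,S_j)\ne0,\qquad \operatorname{Hom}(\Sigma^{-1}Z,X_b)=\operatorname{Ext}^1(S_j,S_i)\neq0 .\tag{5}$$
For $a<c<b$, the composition factors of $L_{a+1,c}$ are indexed by letters of $(a,b)$. Hence
$$\operatorname{Ext}^*(X_c,Z)=0=\operatorname{Ext}^*(Z,X_c).$$

Every arrow of $\Upsilon$ starting at $a$ ends in $(a,b)$, and every arrow ending at $b$ starts in $(a,b)$. So it suffices to show that $Z\cong X_c$ for some $c>a$, or that $\Sigma^{-1}Z\cong X_c$ for some $c<b$. In either case (5) supplies a radical morphism that is not generated in weight one.

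If $s_{[1,a]}\alpha_j>0$, then $s_{(a,N]}^{-1}\alpha_j=w_0s_{[1,a]}\alpha_j<0$, where $N=\ell(w_0)$. So $\alpha_j=s_{(a,c)}\alpha_{i_c}$ for some $c>a$. By Lemma 3, $L_{a+1,c}\cong S_j$, and thus $Z\cong X_c$.

Otherwise $s_{[1,b)}\alpha_j=s_{[1,a]}\alpha_j<0$. Take the largest $c<b$ with $s_{[c,b)}\alpha_j<0$. Then $s_{(c,b)}\alpha_j=\alpha_{i_c}$, so $(i_{c+1},\dots,i_{b-1},j)$ is reduced. By Lemma 3 its last layer is $S_{i_c}$. Hence $Z\cong G_c\otimes S_{i_c}\cong\Sigma X_c$. ∎

## 6. Proof of Theorem D

### 6.1. Facts about $\mathcal D$

We use the following results of [C].

- **(D1)** The category $\mathcal C=\operatorname{add}\{X_1,\dots,X_N\}$ is a full subcategory of $\mathcal D$ and contains all the simples. Shifting the infinite word by one step induces an equivalence of c-derived categories, given by a spherical twist, that shifts the indices [C, §4].
- **(D2)** Let $a\in[1,N]$ and $b\notin[1,N]$. If $a$ is the first occurrence of its letter in $[1,N]$, then $\operatorname{Hom}_{\mathcal D}(X_a,X_b)=0$. If it is the last, then $\operatorname{Hom}_{\mathcal D}(X_b,X_a)=0$ [C, Proposition 7.3].
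- **(D3)** An integer-valued function $f$ on $\{X_1,\dots,X_N\}$ that is additive on short exact sequences of these modules is linear in the dimension vector.

To obtain (D3), extend $f$ by $f(\Sigma M)=-f(M)$. Each mesh triangle of [C, Theorem 6.5] has three shifted layers as its corners. Its cohomology sequence is therefore a short exact sequence of layers, so $f$ is additive on it. Summing over a mesh shows that $f$ is an additive frieze. Additive friezes are linear in the dimension vector by [C, Proposition 6.10].

### 6.2. The Bruhat condition

The ideal $I_w$ attached to a reduced word depends only on $w\in W$ [BIRS]. The next lemma is a parabolic form of [ORT, Lemma 6.5].

**Lemma 7.** *We have $e_iI_v\subseteq e_iI_w$ if and only if some $y\in W^{(i)}w$ satisfies $y\le v$.*

*Proof.* Since $e_iI_k=e_i\Lambda$ for $k\ne i$, the space $e_iI_w$ depends only on $W^{(i)}w$. The subword property of the Bruhat order then gives the "if" direction.

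For the converse, use induction on $\ell(v)$. If $v=1$, then $e_i\in I_w$, so $w\in W^{(i)}$. Otherwise write $v=v's_j>v'$, and let $w'$ be the shorter of $w$ and $ws_j$. Then $e_iI_{v'}I_j\subseteq I_{w'}$. By Lemma 3(2) for right modules, no nonzero element of $\Lambda/I_{w'}$ is killed on the right by $I_j$. So $e_iI_{v'}\subseteq e_iI_{w'}$.

By induction, some $y\in W^{(i)}w'$ satisfies $y\le v'$. Both $y$ and $ys_j$ are $\le v$, and one of them lies in $W^{(i)}w$. ∎

Consequently, $(\mathrm B_a)$ holds if and only if $\partial_{a,b}=0$ for all $a<b<a+N$.

### 6.3. The criterion

By (D1) we may take $a=1$, so that $X_1=S_i$ with $i=i_1$. Put $c=a^-\le0$ and $Y=\Sigma X_c=X_{c+N}$. Then $c+N$ is the last occurrence of $i^*$ in $[1,N]$. We define two natural injections for $M\in\mathcal C$:
$$\iota:\operatorname{Hom}(X_1,M)\hookrightarrow e_iM,\qquad \kappa:\operatorname{Hom}(M,Y)\hookrightarrow D(e_iM).$$

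The map $\iota$ is evaluation. For $M=X_b$ with $b>1$, its image is $\ker\partial_{1,b}$. So $\iota$ is an isomorphism of functors exactly when $(\mathrm B_1)$ holds.

To define $\kappa$, put $G=J_{(c,0]}$. Then $G\otimes X_b=L_{c+1,b}$ for $b>c$, and $G\otimes Y\cong S_i$ by (1). Since $i$ does not occur in $(c,0]$, we have $e_i(G\otimes M)=e_iM$. Thus
$$\operatorname{Hom}(M,Y)=\operatorname{Hom}_\Lambda(H^0(G\otimes M),S_i)\subseteq D(e_iM).$$
For $M=X_b$ this subspace is $D(\operatorname{coker}\partial_{c,b})$.

For $c<b\le0$ we have $e_iL_{c+1,b}=0$. Hence $\partial_{c,b}=0$ and $e_iX_{b+N}=0$ for these $b$. Also $e_iY=K$. So $Y$ is the last of $X_1,\dots,X_N$ supported at $i$, and $\kappa$ is bijective on $X_b$ for $c+N\le b\le N$. It follows that $\kappa$ is an isomorphism of functors exactly when $(\mathrm B_c)$ holds.

If both conditions hold, then $\operatorname{Hom}(X_1,M)\cong e_iM\cong D\operatorname{Hom}(M,Y)$ naturally on $\mathcal C$. Both Hom functors vanish on all other indecomposables by (D2). So $Y$ is a Serre dual of $X_1$.

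Conversely, let $Y'$ be a Serre dual of $X_1$. By Yoneda's lemma $\operatorname{End}Y'=K$, so $Y'$ is indecomposable and $\operatorname{Hom}(X_1,Y')\neq0$. By (D2), $Y'\in\mathcal C$. The duality has the form $f\mapsto(g\mapsto\tau(g\circ f))$ for a linear form $\tau$ on $\operatorname{Hom}(X_1,Y')\subseteq e_iY'$. Extend $\tau$ to $e_iY'$, and define a natural map
$$\pi:e_iM\to D\operatorname{Hom}(M,Y'),\qquad \pi(m)(g)=\tau(g(m)).$$

Then $\pi\iota$ is an isomorphism. So, on $\mathcal C$, the functor $\operatorname{Hom}(X_1,-)$ is a direct summand of the exact functor $M\mapsto e_iM$. By (D3), $\dim\operatorname{Hom}(X_1,M)$ is linear in the dimension vector of $M$. It agrees with $\dim e_iM$ on the simples, and hence everywhere. So $\iota$ and $\pi$ are isomorphisms.

By Theorem A(1), $Y'$ is then the last layer supported at $i$, so $Y'\cong Y$. Comparing dimensions shows that $\kappa$ is an isomorphism. Thus $(\mathrm B_1)$ and $(\mathrm B_c)$ hold.

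### 6.4. The consequences

We use the following test.

> $(*)$ Let $\omega$ be a geodesic in $\Delta$ starting at $i_a$. If its leftmost embeddings in $[a,\infty)$ and $(a,\infty)$ end at the same position $b$, then $(\mathrm B_a)$ fails.

Indeed, the path $\omega$ is involved in no preprojective relation. So it lies in $I_E$ exactly when it is not a subword of $E$. It therefore lies in $I_{[a,b)}$ but not in $I_{(a,b]}$. Moreover $b<a+N$, because $I_{w_0}=0$ [BIRS]. Now apply Lemma 7.

**Part (1).** If $\mathbf i$ is adapted, then $\mathcal D$ is the bounded derived category of a Dynkin quiver [C, Proposition 4.14]. It is triangulated and has a Serre functor.

Otherwise some neighbour $j$ of a letter $i$ is missing between two consecutive occurrences of $i$. Then $(*)$ applies to $(i,j)$, so some object has no Serre dual.

In this case $\mathcal D$ cannot be triangulated, by the following standard argument. By (D1) and (D2), $\mathcal D$ is locally bounded. So each $D\operatorname{Hom}(X,-)$ is a finitely presented injective functor. On a triangulated category, every finitely presented functor embeds in a representable one. This embedding would split, and every $X$ would have a Serre dual.

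**Part (2).** Sufficiency is [C, Theorem 8.10]. For necessity, let $r>1$ and let $i_a$ be fixed by $\sigma$.

Up to commutation, the infinite word lists the vertices of the twisted repetition quiver by height [C, §2]. Fixed residues have period $2$, so adjacent fixed letters alternate. The fixed vertices form a path in $\Delta$, and one of them, $v$, has $r$ non-fixed neighbours. These neighbours have period $2r$ and distinct heights modulo $2r$. So exactly one of them occurs between two consecutive occurrences of $v$.

By alternation, the leftmost embeddings in $[a,\infty)$ and $(a,\infty)$ of the geodesic from $i_a$ to $v$ end at consecutive occurrences of $v$. Extend the geodesic by a non-fixed neighbour of $v$ that does not occur between them. Then $(*)$ applies, so $X_a$ has no Serre dual. ∎
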